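\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\dg}{\mathfrak g}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\pz}{\partial_z}
\newcommand{\oh}{\tfrac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\defn}{\medbreak\noindent{\bf Definition.} }
\DeclareMathOperator{\gr}{gr}
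\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}

\title[Submodules of differential operators]
{The submodules of the differential operators on a contact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all submodules of the space of linear differential operators
between tensor densities under the Lie algebra of contact vector fields,
in every dimension $2\ell+1\ge3$ and for all density degrees, resonant or not.
They correspond to the order ideals of an explicit poset, together with certain
one-parameter families in the self-adjoint case.
We settle both conjectures of Conley and Ovsienko on these modules.
The fine filtration exists at every resonance, contrary to the first,
and its layers are always uniserial, which is stronger than the second.
We also describe the closed subspaces invariant under contactomorphisms
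of an arbitrary connected contact manifold,
and we classify the modules of order at least three up to equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cD_{\lambda,\mu}(M)$ be the space of linear differential operators
from $\lambda$-densities to $\mu$-densities on a contact manifold $M$.
It is a module over the Lie algebra $\cK(M)$ of contact vector fields,
and its submodules are the classes of linear operators
which have a meaning in contact geometry.
The classical examples are the operators of bounded order
and those of bounded Heisenberg order \cite{BG88}.

Conley and Ovsienko \cite{CO13} discovered that there are more.
Away from a sequence of resonant values of $\mu-\lambda$,
they constructed a \emph{subsymbol} and a third invariant filtration,
the \emph{fine filtration}.
They conjectured that the fine filtration ceases to exist at the resonances,
and that for generic $(\lambda,\mu)$ its layers are uniserial.
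To our knowledge both conjectures have remained open.
Behind them lies the problem of finding all of the submodules,
which we solve here for all $\lambda$ and $\mu$.

Our first result is a geometric description of the fine filtration.
Its $b$-th term is spanned over the functions by the powers $Y^j$, $j\le b$,
of the vector fields $Y$ tangent to the contact distribution.
In particular it always exists, and the first conjecture is false.

Our main result is the lattice of submodules.
Generically it is governed by the order filtration and the fine filtration,
with a correction along one edge of the diagram of symbols
which accounts for the subsymbol.
At special values of $(\lambda,\mu)$ there are further corrections,
and we give the complete list.
The second conjecture follows, with no genericity hypothesis.

These are statements about the local, polynomial modules.
Our third result transfers them to the closed subspaces invariant under
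contactomorphisms of $M$.
The fourth concerns the classification of the modules $\cD^k_{\lambda,\mu}$
of operators of order $\le k$, a problem posed for contact manifolds by
Fr\'egier, Mathonet and Poncin \cite{FMP07}.
We show that for $k\ge3$ two of them are equivalent only if they are equal or adjoint.

Let us comment on earlier work and on the method.
Under the Lie algebra of all vector fields, the classification problem was treated in
\cite{DO97,GO96,LMT96}.
In the contact setting, the module of vector fields was decomposed in \cite{Ov06},
and the modules of symbols were decomposed under the projective subalgebra in \cite{FMP08}.
The results of \cite{CO13} rest on projectively equivariant quantization,
which is not available in general at the resonances.
We do not use it.
Instead we follow Grothendieck \cite{Gr67} in pairing differential operators with
functions of two points, on which the action is given by short commutative formulas.
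We then argue with lowest weight vectors, in the tradition of Rudakov \cite{Ru74}.
The one substantial result we quote is the determination of the reducible
tensor modules, due to Kostrikin \cite{Ko78} and proved in \cite{BDK13}.

The main results are stated in Section~\ref{Results}.
Section~\ref{Euclid} sets up the local theory and proves Theorem~\ref{A}.
Section~\ref{Lowest} contains the calculations,
from which Section~\ref{Lattice} derives Theorem~\ref{B}.
Theorems~\ref{C} and~\ref{D} are proved in Section~\ref{Appl}.

\section{Main results}\label{Results}

Throughout, $M$ is a connected contact manifold of dimension $m=2\ell+1\ge3$,
and $\bN=\{0,1,2,\dots\}$.
A vector field is \emph{tangential} if it is a section of the contact distribution.

\subsection{Definitions}

For $\lambda\in\bC$, let $\cF_\lambda(M)$ be the space of complex $\lambda$-densities,
and let $L_\lambda(X)$ be the Lie derivative on it.
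We write $\cD^k_{\lambda,\mu}(M)$ for the operators $\cF_\lambda(M)\to\cF_\mu(M)$ of order $\le k$.
We write $\cP^d_{\lambda,\mu}(M)$ for those of Heisenberg order $\le d$,
where tangential vector fields count as~$1$ and all others as~$2$.
It is convenient to use the parameters
\[
\alpha:=(\ell+1)\lambda,\qquad \beta:=(\ell+1)(1-\mu),\qquad
s:=(\ell+1)(\mu-\lambda),\qquad e:=s-\ell-1.
\]
Thus $\alpha+\beta=-e$.
The contact resonances of \cite{CO13} are the values $s\in1+\oh\bN$.
Conjugation $T\mapsto T^*$ is an equivalence from $\cD_{\lambda,\mu}$ to $\cD_{1-\mu,1-\lambda}$,
and it exchanges $\alpha$ and $\beta$.

For $p=(c,r)\in\bN^2$ set
\[
k(p):=c+r,\qquad d(p):=2c+r,\qquad b(p):=3c+r.
\]
Let $\Sigma_p$ be the module of symbols having degree $c$ in the transverse direction
and degree $r$ in the tangential directions.
It is the fine symbol module $\Sigma^{k(p),d(p)}_{\mu-\lambda}$ of \cite{CO13}, and
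\begin{equation}\label{gr}
\cP^d/\cP^{d-1}=\bigoplus_{d(p)=d}\Sigma_p .
\end{equation}

When $M$ is omitted from the notation, we mean objects with polynomial
coefficients in Darboux coordinates on $\bR^m$.
They are modules over the Lie algebra $\dg$ of complex polynomial contact vector fields.
We usually abbreviate $\cD_{\lambda,\mu}$ to $\cD$.
If $\alpha=\beta$, then $\cD=\cD^+\oplus\cD^-$, where $\cD^\pm$ is defined by $T^*=\pm T$.
In that case $\Sigma_p$ belongs to $\cD^+$ or $\cD^-$ according as $k(p)$ is even or odd.

\subsection{The fine filtration}

\defn
Let $\cD^{(b)}_{\lambda,\mu}(M)$ consist of the operators which are locally
finite sums of operators $g\circ L_\lambda(Y)^j$,
where $g$ is a $(\mu-\lambda)$-density, $Y$ is tangential, and $0\le j\le b$.

\begin{mainthm}\label{A}
For all $\lambda$ and $\mu$, the spaces $\cD^{(b)}_{\lambda,\mu}(M)$ form an invariant
filtration of $\cD_{\lambda,\mu}(M)$.
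The graded module of $\cD^{(b)}_{\lambda,\mu}(M)$ is $\bigoplus_{b(p)\le b}\Sigma_p(M)$.
\end{mainthm}

Since $b(p)=2d(p)-k(p)$, this is the filtration of \cite{CO13}
whenever $s$ is not resonant, by the uniqueness proved there.
Theorem~\ref{A} refutes the first conjecture of \cite[Section~2.4]{CO13}.

\subsection{The lattice of submodules}

The module $\Sigma_p$ is irreducible unless $p$ is one of
\[
(s,0),\qquad (s-1,1),\qquad (e,1);
\]
see Section~\ref{tensor}.
Those of these points which lie in $\bN^2$ will be called \emph{reducible}.
There are none unless $s\in\bN$.
For $p$ reducible, $\Sigma_p$ is uniserial of length two.
We label its submodule by $p$ and its quotient by $p^+$.
The other $\Sigma_p$ are labelled by $p$.
We write $\hat p$ for either of $p$ and $p^+$.

The Heisenberg filtration assigns to each submodule $N$ of $\cD$ a set of labels,
its \emph{support} $\supp N$, which records the factors occurring in $\gr N$;
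see Section~\ref{supports}.
A \emph{corner} is a set of the form $\{(c,0),\,(c,1),\,(c+1,0)\}$.

\defn
Let $P_{\lambda,\mu}$ be the set of labels, ordered as follows.
We always have $p<p^+$.
For $q\ne p$, we have $\hat q<\hat p$ if and only if
\[
k(q)\le k(p)\quad\text{and}\quad b(q)\le b(p),
\]
except that the following relations are removed.
\begin{enumerate}
\item[(E1)]
If $p$ and $q$ lie in a common corner, the only relations retained are
\[
(s-1,1)<(s,0),\qquad (s-1,1)<(s,0)^+,\qquad (s-1,1)^+<(s,0)^+,
\]
and, provided that $\alpha\ne\beta$, the relations $(e,0)<(e,1)$ and $(e,0)<(e,1)^+$.
\item[(E2)]
If $\alpha=\beta$, there is no relation unless $k(p)\equiv k(q)\pmod 2$.
\item[(E3)]
If $\alpha\beta=0$, there is no relation with $q=(0,0)$.
\item[(E4)]
If $\alpha=\beta=0$, then $(0,1)^+$ lies below no other label.
If in addition $\ell=1$, then $(0,1)$ does not lie below $(0,3)$.
\end{enumerate}

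\medbreak
That this is a partial order will be part of the proof.
When $\alpha=\beta$ and $e\in\bN$, we call $(e,1)^+$ and $(e,0)$ \emph{twins}.
If moreover $\ell=1$, we also call $(e+1,1)^+$ and $(e,1)$ twins.
Twins label equivalent simple modules, one in $\cD^+$ and one in $\cD^-$.

\begin{mainthm}\label{B}
Let $\lambda,\mu\in\bC$ be arbitrary.
\begin{enumerate}
\item[(i)]
If $\lambda+\mu\ne1$, then $N\mapsto\supp N$ is an isomorphism from the lattice of
submodules of $\cD_{\lambda,\mu}$ onto the lattice of order ideals of $P_{\lambda,\mu}$.
\item[(ii)]
If $\lambda+\mu=1$, the same is true of the submodules stable under conjugation.
The remaining submodules are the spaces
\[
\{T\in N:\pi_+(T)=\tau\,\pi_-(T)\},\qquad \tau\in\bC\setminus\{0\}.
\]
Here $N$ is a stable submodule such that $\supp N$ has a pair of twins among its
maximal elements, and $\pi_\pm$ are the two corresponding maps from $N$ onto
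their common simple module.
\end{enumerate}
\end{mainthm}

For example, suppose that $s\notin\bN$ and $\alpha\beta(\alpha-\beta)\ne0$.
Then $P_{\lambda,\mu}$ is $\bN^2$ with the product order in the coordinates $(k,b)$,
except that the three points of each corner are incomparable.
In particular the lattice does not depend on $(\lambda,\mu)$ in this range,
which includes the resonances $s\in\frac32+\bN$.

\begin{cor}\label{uniserial}
For all $\lambda$ and $\mu$:
\begin{enumerate}
\item[(i)]
Each $\cD^{(b)}_{\lambda,\mu}/\cD^{(b-1)}_{\lambda,\mu}$ is uniserial.
\item[(ii)]
Let $\kappa\in\bR$.
There are submodules with graded modules $\bigoplus_{\kappa c+r\le n}\Sigma_{c,r}$
for all $n\in\bR$ if and only if $1\le\kappa\le3$.
\end{enumerate}
\end{cor}

Part~(i) proves the second conjecture of \cite[Section~2.4]{CO13}.

\subsection{Invariant subspaces on a manifold}

Let $\cK_c(M)$ be the compactly supported contact vector fields,
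and let $G$ be the group generated by their flows.
Give $\cD^k_{\lambda,\mu}(M)$ the $C^\infty$ topology.
For a submodule $N$ of $\cD^k_{\lambda,\mu}$, let $N(M)$ consist of the operators
whose Taylor series at every point, in Darboux coordinates centred there,
has all of its homogeneous components in $N$.

\begin{mainthm}\label{C}
A closed subspace $\cN$ of $\cD^k_{\lambda,\mu}(M)$ is $G$-invariant if and only if
\[
\cK_c(M)\cdot N(M)\subseteq\cN\subseteq N(M)
\]
for some submodule $N$ of $\cD^k_{\lambda,\mu}$.
If $s$ is not a positive integer, then $N\mapsto N(M)$ is a bijection from the
submodules of $\cD^k_{\lambda,\mu}$ to the closed $G$-invariant subspaces.
\end{mainthm}

The last statement covers the case $\lambda=\mu$, and so in particular operators on functions.

\subsection{Equivalences}

\begin{mainthm}\label{D}
Let $k\ge3$.
The $\dg$-modules $\cD^k_{\lambda,\mu}$ and $\cD^k_{\tilde\lambda,\tilde\mu}$ are equivalent
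if and only if $(\tilde\lambda,\tilde\mu)$ is $(\lambda,\mu)$ or $(1-\mu,1-\lambda)$.
\end{mainthm}

\subsection{Comments}

The subsymbol of \cite{CO13} is the reason that $(c,0)$ usually lies below
neither of the other points of its corner.
The relation $(e,0)<(e,1)$ and the twins $(e,1)^+$, $(e,0)$ account for the
failure of existence and of uniqueness announced in \cite[Section~2.4]{CO13}.

We leave two things aside.
When $s$ is a positive integer, we do not compute the trivial module between the two
bounds in Theorem~\ref{C}.
We also do not treat $k\le2$ in Theorem~\ref{D}.
There the statement fails, as it does under all vector fields \cite{DO97}.

\section{The Euclidean setting}\label{Euclid}

\subsection{Darboux coordinates}

We use the conventions of \cite{CO13}.
The contact form is $\theta=dz+\oh\sum(x_i\,dy_i-y_i\,dx_i)$,
and $\cO:=\bC[x,y,z]$.
Put $\cE:=\sum(x_i\partial_{x_i}+y_i\partial_{y_i})$ and
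$H_f:=\sum(f_{x_i}\partial_{y_i}-f_{y_i}\partial_{x_i})$.
The contact vector field with Hamiltonian $f$ is
\[
X_f=(f-\oh\cE f)\,\pz+\oh f_z\,\cE+H_f .
\]
It acts on $\cF_\lambda$ by $X_f+\alpha f_z$, and $[X_f,X_g]$ has Hamiltonian $X_fg-f_zg$.
We write $\cL_f$ for its action on any module.

Let $E:=\Span\{x_i,y_i\}$, with the symplectic form $\la u,v\ra:=H_uv$.
The letters $u$ and $v$ always denote elements of $E$,
and $S^r$ is the $r$-th symmetric power of $E$.
By \emph{weight} we mean eigenvalue of $\cL_{2z}$.
Weights give the usual grading $\dg=\dg_-\oplus\dg_0\oplus\dg_+$,
with $\dg_0=\mathfrak{sp}(E)\oplus\bC X_z$.
By \emph{type} we mean isomorphism class under $\mathfrak{sp}(E)$.
The algebra $\dg_+$ is generated by its weight one part $\dg_1\cong S^3\oplus E$,
which is spanned by the $X_{u^3}$ and $X_{zu}$.
We will need
\begin{gather*}
X_{u^3}=3u^2H_u-\oh u^3\pz,\qquad X_{zu}=zH_u+\oh u(\cE+z\pz),\\
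X_{zu^2}=2zuH_u+\oh u^2\cE .
\end{gather*}

The algebra $\dg_-$ is spanned by $\pz$ and the $X_u=H_u+\oh u\pz$.
It generates the left translations of the Heisenberg group $\bR^m$.
The left-invariant vector fields are spanned by $\pz$ and the tangential fields
$Y_u:=H_u-\oh u\pz$.
For $p=(c,r)$, set
\[
L_p:=\Span\{\pz^cY_u^r:u\in E\}\subset\cD .
\]
It has type $S^r$ and weight $2s-d(p)$, and it is killed by $\dg_-$.
By the PBW theorem, $\cD=\bigoplus_p\cO L_p$.
For $S\subset\bN^2$ put $\cD_S:=\bigoplus_{p\in S}\cO L_p$.
Then $\cD^k$ and $\cP^d$ are the spaces $\cD_S$ defined by $k(p)\le k$ and $d(p)\le d$.

\subsection{Tensor modules}\label{tensor}

A \emph{bundle module} is a graded $\dg$-module coinduced from a finite dimensional
graded module of $\dg_0\oplus\dg_+$.
In other words, it is the space of polynomial sections of a homogeneous vector bundle.
It is the \emph{tensor module} $T(V,w)$ if the fibre is a simple
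$\mathfrak{sp}(E)$-module $V$ placed in weight $w$.
For example, $\Sigma_{c,r}=T(S^r,\,2s-2c-r)$.
We use the following standard facts.
\begin{itemize}
\item
A non-zero submodule of a bundle module contains a non-zero $\dg_-$-invariant.
In $T(V,w)$ these invariants form the lowest weight space $V$.
\item
(Frobenius reciprocity.)
Homomorphisms $W\to T(V,w)$ correspond to the $\dg_0$-maps from the weight space $W_w$ to $V$
which vanish on $(\dg_+W)_w$.
\item
Bundle modules are injective as graded $\dg_-$-modules,
and graded $\dg_-$-maps between them are left-invariant differential operators.
\item
Hence a homomorphism $\Phi:W_1\to W_2$ of bundle modules has a formal adjoint
$\Phi^\vee:W_2^\vee\to W_1^\vee$, where $W^\vee:=\Hom_\cO(W,\cF_1)$.
We have $T(V,w)^\vee=T(V,2\ell+2-w)$.
\end{itemize}

Let $\Lambda^j_0$ be the primitive part of $\Lambda^jE$.
The Rumin complex \cite{Ru94} consists of the modules
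$R^j=T(\Lambda^j_0,j)$ and $R^{2\ell+1-j}=T(\Lambda^j_0,2\ell+2-j)$, $0\le j\le\ell$.
It is exact except for the constants in $R^0$.
We quote the following result in its graded dual form.

\begin{thm}[\cite{Ko78,BDK13}]\label{Kos}
The only reducible tensor modules are $R^0,\dots,R^{2\ell}$.
The only proper non-zero submodule of $R^j$ is the kernel of the Rumin differential.
\end{thm}

The $\Sigma_p$ which occur in the Rumin complex are
\[
\Sigma_{s,0}=R^0,\qquad \Sigma_{s-1,1}=R^1,\qquad
\Sigma_{e,1}=R^{2\ell},\qquad \Sigma_{e,0}=R^{2\ell+1}.
\]
Comparing lowest weight spaces, we see that the only coincidences among the labelled
simple modules are
\begin{equation}\label{coinc}
(s,0)^+\cong(s-1,1),\qquad (e,1)^+\cong(e,0),\qquad
(e+1,1)^+\cong(e,1)\ \text{ if }\ell=1.
\end{equation}

\subsection{Two-point functions}

Let $\cJ:=\cF_\lambda\otimes\cF_{1-\mu}$, regarded as the polynomials in two points of $\bR^m$.
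For $f\in\cO$, write $f'$ and $f''$ for its values at the first and second points.
Letting $X_f$ act on both points, we have
$\cL_f=X_f+\alpha f_z'+\beta f_z''$ on $\cJ$.
Define
\begin{gather*}
\xi_u:=u'-u'',\qquad \bar u:=\oh(u'+u''),\qquad
\omega:=\sum(x_i'y_i''-y_i'x_i''),\\
t:=z'-z''-\oh\omega,\qquad L^{c,r}:=\Span\{t^c\xi_u^r:u\in E\}.
\end{gather*}
Note that $\omega=\sum(\bar y_i\xi_{x_i}-\bar x_i\xi_{y_i})$.

The pairing $(T,g'h'')\mapsto h\,T(g)\in\cF_1$ between $\cD$ and $\cJ$ is equivariant.
It is linear over $\cO$, acting on $\cJ$ through the second point.
The functions $\xi$ and $t$ are killed by $\dg_-$, and they are the exponential
coordinates of the first point relative to the second.
So by Taylor's formula, $L_p$ is dual to $L^p$ and orthogonal to every other $L^q$.

Suppose that $S$ is finite, is closed under decreasing $c$ or $r$, and makes $\cD_S$ a submodule.
It follows that
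\[
\cD_S^\vee=\cJ/I_S,\qquad I_S:=\text{the ideal generated by the }L^p,\ p\notin S.
\]
When $\alpha=\beta$, the adjoint of conjugation is the exchange of the two points.
In particular, such a $\cD_S$ is then stable under conjugation.

The following formulas are immediate from the definitions:
\begin{equation}\label{basic}
\begin{gathered}
X_{u^3}t=-\oh\xi_u^3,\qquad X_{u^3}\xi_v=6\la u,v\ra\,\bar u\,\xi_u,\qquad
X_{zu}t=\bar u\,t,\\
X_{zu}\xi_v=\oh(\bar u\xi_v+\bar v\xi_u)+\la u,v\ra(t+\oh\omega),\qquad
\cL_{zu}=X_{zu}-e\,\bar u+\oh(\alpha-\beta)\xi_u .
\end{gathered}
\end{equation}

\subsection{Proof of Theorem~\ref{A}}

Invariance is clear from the definition.
We show that in Darboux coordinates, $\cD^{(b)}(M)$ is the $C^\infty$-span of the
$L_p$ with $b(p)\le b$.
Since $L_\lambda(Y)$ is $Y$ plus a function, $L_\lambda(Y)^j-Y^j$ is a combination of
lower powers of $Y$.
So we may replace $L_\lambda(Y)$ by $Y$.

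Fix a point $o$, and let $\gamma$ be the integral curve of $Y$ through it.
The value at $o$ of the pairing of $Y^j$ with a two-point function $F$ is
the $j$-th derivative of $F(\gamma(\tau),o)$ at $\tau=0$.
With the second point held at $o$, we have
$\theta=dt+\oh\sum(\xi_{x_i}d\xi_{y_i}-\xi_{y_i}d\xi_{x_i})$.
Since $\theta$ vanishes on $\gamma$,
\[
\xi=a\tau+a_1\tau^2+O(\tau^3),\qquad t=-\tfrac16\,\omega(a,a_1)\,\tau^3+O(\tau^4)
\]
along $\gamma$, where $a,a_1\in\bR^{2\ell}$.
Thus $L^p$ vanishes along $\gamma$ to order at least $b(p)$.
Therefore $Y^j$ lies in the $C^\infty$-span of the $L_p$ with $b(p)\le j$.

Conversely, $a\ne0$ and $\omega(a,a_1)$ can be prescribed freely by the choice of $Y$.
Hence each non-zero element of $\bigoplus_{b(p)\le b}L^p$ vanishes to order at most $b$
along some such curve.
So the values at $o$ of the $Y^j$, $j\le b$, span $\bigoplus_{b(p)\le b}L_p$.
Finitely many of these operators then generate the corresponding bundle near $o$.
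\qed

\subsection{Supports}\label{supports}

Let $N$ be a submodule of $\cD$.
By~\eqref{coinc}, distinct summands of~\eqref{gr} have no composition factor in common.
So the graded module of $N$ for the Heisenberg filtration is a direct sum of submodules
$\gr_pN\subseteq\Sigma_p$.
We define $\supp N$ to be the set of labels of their composition factors.
Nested submodules with the same support are equal.

All weights of $\cP^{d-1}$ exceed $2s-d$.
Hence an element of $\cP^d$ of weight $2s-d$ lies in $\bigoplus_{d(p)=d}L_p$, and so
\begin{equation}\label{bottom}
p\in\supp N\iff L_p\subset N .
\end{equation}
We write $N_p:=U(\dg)L_p=U(\dg_+)L_p$ for the submodule generated by $L_p$.

\section{Lowest weight calculations}\label{Lowest}

\subsection{Two lemmas on extensions}

\begin{lemma}\label{split}
Let $0\to T_1\to W\to T_0\to0$ be an extension of homogeneous bundles,
where $T_0$ and $T_1$ are tensor modules whose lowest weight spaces $V_0$ and $V_1$
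have weights $w$ and $w+1$.
It is non-split over $\dg$ if and only if $V_1\subseteq\dg_1V_0$ in $W$.
\end{lemma}

\begin{proof}
A complement to $T_1$ contains $V_0=W_w$, and hence $\dg_1V_0$.
Conversely, suppose $V_1\not\subseteq\dg_1V_0$.
Then there is a $\dg_0$-projection $W_{w+1}\to V_1$ which kills $\dg_1V_0=(\dg_+W)_{w+1}$.
By Frobenius reciprocity it extends to a projection $W\to T_1$.
\end{proof}

The next lemma allows us to reach both factors of a reducible $\Sigma_p$ at once.

\begin{lemma}\label{cover}
Let $W$ be a bundle module, and let $T\subset W$ be a subbundle which is a tensor module.
Assume that the weights of the fibre of $W/T$ are lower than that of the fibre of $T$,
so that $W^\vee$ and $T^\vee$ have the same lowest weight space $V$.
Suppose that $U(\dg)V$ meets the kernel of $W^\vee\to T^\vee$ non-trivially.
Then the only submodule $N$ with $N+T=W$ is $W$.
\end{lemma}

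\begin{proof}
Otherwise $W/N$ is a non-zero quotient of $T$.
By Theorem~\ref{Kos} there is then a homomorphism $\Phi$ from $W$ to a tensor module $T_1$
whose restriction $D$ to $T$ is the identity or a Rumin differential.
The composition of $\Phi^\vee$ with $W^\vee\to T^\vee$ is $D^\vee\ne0$.
So the image of $\Phi^\vee$ contains $V$, and hence $U(\dg)V$.

If $\ker D^\vee\ne0$, then $D$ is a Rumin differential.
In that case $\ker D^\vee$ is generated by the lowest weight space of $T_1^\vee$,
whose weight is lower than that of $V$.
So $\Phi^\vee$ kills $\ker D^\vee$ in all cases.
Therefore the image of $\Phi^\vee$ injects into $T^\vee$, a contradiction.
\end{proof}

\subsection{Relations of degree one}

\defn
We say that $p$ is \emph{linked} to $q$, and write $p\to q$, if $L_q\subseteq\dg_1L_p$.

\medbreak
This forces $d(q)=d(p)-1$.
For such $p$ and $q$, \eqref{bottom} shows that $q\in\supp N_p$ if and only if $p\to q$.

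\begin{prop}\label{links}
The links are the following:
\begin{enumerate}
\item[(a)] $(c-1,r+3)\to(c,r)$, for all $c\ge1$ and $r\ge0$;
\item[(b)] $(c+1,r-1)\to(c,r)$, if $r\ge2$, or if $r=1$ and $c=s-1$;
\item[(c)] $(c,r+1)\to(c,r)$, if $\alpha\ne\beta$ and either $r\ge1$ or $c=e$.
\end{enumerate}
Moreover, if $p\to q$ and $N$ is a submodule with $\gr_pN=\Sigma_p$, then $\gr_qN=\Sigma_q$.
\end{prop}

\begin{proof}
Let $d(p)=d$ and $d(q)=d-1$.
Take the inverse image of $\Sigma_p$ in $\cP^d/\cP^{d-2}$,
and divide it by the summands of $\cP^{d-1}/\cP^{d-2}$ other than $\Sigma_q$.
This gives an extension $0\to\Sigma_q\to W\to\Sigma_p\to0$.
The spaces $L_{q'}$ with $d(q')=d-1$ have distinct types.
So by Lemma~\ref{split}, $p\to q$ if and only if $W$ is non-split.

Taking adjoints, $W$ splits if and only if $W^\vee$ does.
The same argument, applied to $W^\vee$, gives
\[
p\to q\iff L^p\subseteq\dg_1L^q\ \text{ in }\cJ.
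\]
The last statement of the proposition now follows from Lemma~\ref{cover},
applied to the image in $W$ of the elements of $N\cap\cP^d$ with symbol in $\Sigma_p$.

It remains to compute $\dg_1L^q$ for $q=(c,r)$.
Let $\bar EL^q\cong E\otimes S^r$ be the span of the products $\bar uF$, $F\in L^q$.
By~\eqref{basic},
\begin{align}
\cL_{u^3}(t^c\xi_v^r)&=6r\la u,v\ra\,\bar u\,t^c\xi_u\xi_v^{r-1}
-\tfrac c2\,t^{c-1}\xi_u^3\xi_v^r,\label{cubic}\\
\cL_{zu}(t^c\xi_v^r)&\equiv r\la u,v\ra\,t^{c+1}\xi_v^{r-1}
+\oh(\alpha-\beta)\,t^c\xi_u\xi_v^r\pmod{\bar EL^q}.\label{proj}
\end{align}
So there are no links other than of the three shapes listed.
Since $E\otimes S^r$ does not contain $S^{r+3}$, the component of~\eqref{cubic}
of that type gives~(a).

The module $E\otimes S^r$ contains $S^{r+1}$ once, and for $r\ge1$ it contains $S^{r-1}$ once.
Multiplying and contracting the tensor $\la u,v\ra\,u\otimes uv^{r-1}$,
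we see that~\eqref{cubic} produces the first of these components when $r\ge1$,
and the second when $r\ge2$.
Subtracting them from the corresponding components of~\eqref{proj}
gives~(c) for $r\ge1$ and~(b) for $r\ge2$.

In the two remaining cases $S^3\otimes S^r$ does not contain the required type,
and $E\otimes S^r$ contains it once.
The corresponding vectors are
\begin{gather*}
\cL_{zu}t^c=(c-e)\,\bar u\,t^c+\oh(\alpha-\beta)\,t^c\xi_u,\\
\sum_i\bigl(\cL_{zx_i}(t^c\xi_{y_i})-\cL_{zy_i}(t^c\xi_{x_i})\bigr)
=(s-1-c)\,\omega\,t^c+2\ell\,t^{c+1}.
\end{gather*}
These give~(c) for $r=0$ and~(b) for $r=1$.
\end{proof}

The links~(a) come from contraction with the cubic part of the Hamiltonian.
They are the analogues of the Schwarzian derivative whose existence was predicted in \cite{CO13}.

\subsection{Relations of higher degree}

\begin{prop}\label{higher}
\begin{enumerate}
\item[(i)] If $c\ge2$, then $L_{c-2,2}\subset N_{c,0}$.
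\item[(ii)] If $\alpha\beta\ne0$, then $\gr_{0,0}N_{0,2}=\Sigma_{0,0}$.
\item[(iii)] If $\alpha=\beta\ne0$, then $\gr_{0,1}N_{0,3}=\Sigma_{0,1}$.
\item[(iv)] Let $\alpha=\beta=0$. If $\ell\ge2$, then $L_{0,1}\subset N_{0,3}$.
If $\ell=1$, then $L_{0,1}$ lies in $N_{1,2}$ but not in $N_{0,3}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The operators $u$, $Y_u$ and $\pz$ commute.
On the algebra they generate, $\cL_{zu}$ is multiplication by $su$ plus the derivation
$u\mapsto\oh u^2$, $Y_u\mapsto0$, $\pz\mapsto-Y_u-u\pz$.
With $h:=s-c$, we obtain
\begin{equation}\label{dz}
\cL_{zu}\pz^c=hu\pz^c-cY_u\pz^{c-1}.
\end{equation}
Similarly, $\cL_{zu^2}\pz^c=hu^2\pz^c-2cuY_u\pz^{c-1}$.
Hence
\[
\bigl(\cL_{zu}^2-(h+\oh)\cL_{zu^2}\bigr)\pz^c=c(c-1)\,Y_u^2\pz^{c-2}.
\]

(ii) In $\cJ$ we have
\begin{equation}\label{one}
\bigl(\cL_{zu}^2-(\oh-e)\cL_{zu^2}\bigr)1
=(\alpha u'+\beta u'')^2-(\alpha+\beta)(\alpha u'^2+\beta u''^2)=-\alpha\beta\,\xi_u^2 .
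\end{equation}
So Lemma~\ref{cover} applies to $W=\cD^{(2)}$ and $T=\cD^0$.
If $\alpha\ne\beta$, then $N_{0,2}+T=W$ by the link $(0,2)\to(0,1)$, and so $N_{0,2}=W$.
If $\alpha=\beta$, apply the lemma to $N_{0,2}+(W\cap\cD^-)$ and take even parts.

(iii) The submodule of $\cJ$ generated by $L^{0,1}$ contains $u'^j-u''^j$ for all $j$,
as one sees by applying $\cL_{u^{j+1}}$ to $\xi_v$.
It also contains $\xi_u^3$, because
\[
\cL_{zu}(u'^2-u''^2)=(1+\tfrac43\alpha)(u'^3-u''^3)-\tfrac13\alpha\,\xi_u^3 .
\]
So Lemma~\ref{cover} applies to $W=\cD^{(3)}/\cD^0$ and $T=\Sigma_{0,1}$.
Take for $N$ the sum of the image of $N_{0,3}$ and the even part of $W$.
The link $(0,3)\to(1,0)$ gives $N+T=W$.
Hence $N=W$, and we take odd parts.

(iv) Let $p$ be $(0,3)$ or $(1,2)$, and put $W:=(\cD^3\cap\cD^{(b(p))})/\cD^0$.
By the links $(1,2)\to(0,3)\to(1,0)$, the image of $N_p$, the even part of $W$,
and $\Sigma_{0,1}$ together span $W$.
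So if $L_{0,1}\not\subset N_p$, then $\Sigma_{0,1}$ is a direct summand of $W$.
The converse holds because any homomorphism $W\to\Sigma_{0,1}$ kills $L_p$, by weights.
Thus $L_{0,1}\not\subset N_p$ if and only if the map $W^\vee\to\Sigma_{0,1}^\vee=R^1$ splits.

Write $f\wedge g:=f'g''-f''g'$.
Let $\cA$ be the module of skew two-point polynomials.
Its submodule $\cA_0:=1\wedge\cO$ is generated by $L^{0,1}$.
A splitting, if one exists, may be chosen with skew image $B$.
Then $B$ contains the image of $\cA_0$, but neither $t$ nor $L^{0,3}$.
The ideal defining $W^\vee$ has no skew elements of weight $\le3$,
and for $p=(1,2)$ it has none of weight $\le4$.
In these weights we may therefore compute in $\cA$.

Suppose that $\ell\ge2$ and $p=(0,3)$.
The type $\Lambda_0^2$ occurs once in weight~$2$ in both $R^1$ and $\cA$.
So $B$ would contain $y_1\wedge x_2$, and hence
$\cL_{x_1^3}(y_1\wedge x_2)=3x_1^2\wedge x_2$.
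This vector has a non-zero component of type $S^3$, so $B$ would contain $v^2\wedge v$ for all $v$.
But $\xi_v^3=v^3\wedge1-3v^2\wedge v$.
So there is no splitting.

Now let $\ell=1$.
Modulo $\cA_0$, the vectors of $\cA$ of weight~$3$ and type $E$ are spanned by the
$u\wedge z$ and $\omega\,(u'+u'')$.
Again modulo $\cA_0$, we have $t\equiv-\oh\omega$ and
\[
X_v(u\wedge z)\equiv\oh\la u,v\ra\,\omega,\qquad
X_v\bigl(\omega\,(u'+u'')\bigr)\equiv-3\la u,v\ra\,\omega .
\]
Thus $G_u:=6\,u\wedge z+\omega\,(u'+u'')$ is $\dg_-$-invariant modulo $\cA_0$.
Therefore $\cA_0+\sum_uU(\dg_+)G_u$ is a submodule containing neither $t$ nor $L^{0,3}$.
For $p=(0,3)$, these span the skew $\dg_-$-invariants in the kernel of $W^\vee\to R^1$.
So the image of this submodule in $W^\vee$ injects into $R^1$.
It is larger than the image of $\cA_0$, so it maps onto $R^1$.
This is a splitting.

Finally let $p=(1,2)$, and suppose that $B$ exists.
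The type $E$ occurs twice in weight~$3$ in $R^1$, and $\omega\notin B$.
So $B$ contains the $G_u$.
Hence it contains the three vectors $1\wedge zx^2$,
\[
\cL_{zx}G_x=4\,x^2\wedge z+4\,x\wedge xz+\cdots,\qquad
\cL_{x^3}G_y-\cL_{x^2y}G_x=24\,x^2\wedge z+\cdots,
\]
where the dots stand for terms independent of $z'$ and $z''$.
These are linearly independent highest vectors of type $S^2$ and weight~$4$.
But $S^2$ occurs only twice in the weight~$4$ space $(S^3\oplus E)\otimes E$ of $R^1$.
So there is no splitting.
\end{proof}

\subsection{Corners}

Part~(i) of the next lemma recovers the subsymbol of \cite{CO13}.

\begin{lemma}\label{corner}
\begin{enumerate}
\item[(i)]
If $(c,1)$ is not linked to $(c,0)$, then $\cD^{c+1}$ has a submodule whose support
omits exactly the labels of\/ $\Sigma_{c,0}$.
\item[(ii)]
The label $(c,0)$ never lies in $\supp N_{c+1,0}$.
\item[(iii)]
If $s$ is a positive integer, then $N_{s,0}=\bC\pz^s\oplus N_{s-1,1}$ as vector spaces.
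\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the weight of $\pz^{c+1}$.
The weight $w+1$ space of $\cD^{c+1}$ is $E\pz^{c+1}\oplus L_{c,1}$, of type $E\oplus E$.
The type $\dg_1\otimes E$ has exactly one invariant.
So the $\mathfrak{sp}(E)$-invariants of weight $w+2$ in $\dg_+\cD^{c+1}$ are spanned by two vectors.
One lies in $\dg_1L_{c,1}$.
The other is
\[
\sum_i\bigl(\cL_{zx_i}(y_i\pz^{c+1})-\cL_{zy_i}(x_i\pz^{c+1})\bigr),
\]
whose symbol in $\Sigma_{c+1,0}$ is $2\ell z\ne0$.

In the situation of~(i) it follows that $\pz^c\notin\dg_+\cD^{c+1}$.
Frobenius reciprocity gives a homomorphism $\Phi:\cD^{c+1}\to\Sigma_{c,0}$ with $\Phi(\pz^c)=1$.
By uniqueness in Frobenius reciprocity, $\Phi$ agrees on $\cD^{c+1}\cap\cP^{2c}$
with the $\Sigma_{c,0}$-component of the symbol.
Its kernel is the required submodule.

By~(i), we need only prove~(ii) for $c=e$.
We have $\cL_{u^3}\pz^{c+1}=0$, and $s-c-1=\ell\ne0$.
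So by~\eqref{dz}, the weight $w+1$ space of $N_{c+1,0}$ is a single copy of $E$ with non-zero symbol.
Hence the invariants of weight $w+2$ in $N_{c+1,0}$ form a line, which has non-zero symbol as above.
It does not contain $\pz^c$.

Part~(iii) holds because $\dg_1\pz^s=L_{s-1,1}$, again by~\eqref{dz}.
\end{proof}

\section{The lattice of submodules}\label{Lattice}

\subsection{The submodules $N_p$}

Write $q\preceq p$ if $k(q)\le k(p)$ and $b(q)\le b(p)$,
and if in addition $k(q)\equiv k(p)\pmod2$ when $\alpha=\beta$.

\begin{prop}\label{generate}
Suppose that $q\preceq p$, that $q\ne p$, and that no corner contains both.
Then $\gr_qN_p=\Sigma_q$, except possibly in two cases:
$q=(0,0)$ with $\alpha\beta=0$, and $q=(0,1)$ with $\alpha=\beta=0$.
In the second case $q\in\supp N_p$, unless $\ell=1$ and $p=(0,3)$.
\end{prop}

\begin{proof}
Note that $k\equiv b\pmod2$ and $2r=3k-b$ at every point $(c,r)$.

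\emph{Step 1: the second coordinate of $q$ is at least~$2$.}
Then $\Sigma_q$ is irreducible, and we show that $L_q\subset N_p$ for all $p\succeq q$,
by induction on $d(p)$.
Let $p=(c,r)\ne q$.
It suffices to find $p_1\succeq q$ with $d(p_1)<d(p)$ and $L_{p_1}\subset N_p$.

If $r=0$, then $c\ge2$ and $b(q)\le3k(q)-4\le3c-4$.
Take $p_1=(c-2,2)$, by Proposition~\ref{higher}(i).
If $r\ge1$, $c\ge1$ and $b(q)\le b(p)-2$, take $p_1=(c-1,r+1)$, by link~(b).

We are left with the case that $c=0$ or $b(q)\ge b(p)-1$.
If $k(q)\le k(p)-2$, either alternative gives $r\ge4$,
and we take $p_1=(c+1,r-3)$, by link~(a).
If $k(q)\ge k(p)-1$, then $b(q)\ge b(p)-1$ under either alternative, because $b(q)\ge k(q)$.
So $k$ and $b$ both drop by exactly one, and $q=(c,r-1)$.
The parities differ, so $\alpha\ne\beta$, and link~(c) applies.

\emph{Step 2: $q=(c,r)$ with $r\le1$ and $c\ge1$.}
If $k(p)\ge k(q)+2$, then $p\succeq(c-1,r+3)$.
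By Step~1, $\gr N_p$ contains the irreducible module $\Sigma_{c-1,r+3}$.
Link~(a) and the last statement of Proposition~\ref{links} give $\gr_qN_p=\Sigma_q$.

If $k(p)\le k(q)+1$, then either $p$ shares a corner with $q$,
or $r=1$ and $p$ is one of $(c,2)$, $(c+1,1)$, $(c+2,0)$.
In the latter case $\alpha\ne\beta$ and $p\succeq(c,2)$.
We conclude in the same way with link~(c).

\emph{Step 3: $q=(0,0)$ or $q=(0,1)$.}
Here $k(p)\ge2$.
If $q=(0,0)$, then $p\succeq(0,2)$, and we apply Step~1 and Proposition~\ref{higher}(ii).
If $q=(0,1)$ and $\alpha\ne\beta$, then $p\succeq(0,2)$, and we apply link~(c).
If $q=(0,1)$ and $\alpha=\beta$, then $p\succeq(0,3)$, and $p\succeq(1,2)$ unless $p=(0,3)$.
We apply Proposition~\ref{higher}(iii) and~(iv).
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

Let $\cM$ be $\cD$ if $\alpha\ne\beta$, and either of $\cD^\pm$ if $\alpha=\beta$.

\emph{The lattice is the lattice of ideals of a poset.}
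We claim that for submodules $N$ and $N'$ of $\cM$,
\begin{equation}\label{cap}
\supp(N\cap N')=\supp N\cap\supp N'.
\end{equation}
For a label $p$ this follows from~\eqref{bottom}.
Suppose that $p^+$ lies in both supports.
Then $N$ and $N'$ both contain $N_p$.
Any other label of $\cM$ carrying the same simple module as $p^+$ is given by~\eqref{coinc},
and it lies in $\supp N_p$.
Indeed, $(s,0)\to(s-1,1)$ is a link.
The other two coincidences occur within $\cM$ only if $\alpha\ne\beta$,
and then link~(c) and Proposition~\ref{generate} apply.

So with $d=d(p)$, this simple module occurs in each of $N\cap\cP^d$ and $N'\cap\cP^d$
as often as it does in $\cM\cap\cP^d$.
The same is then true of their intersection.
This proves~\eqref{cap}.

The length of a submodule is the cardinality of its support.
So~\eqref{cap} implies $\supp(N+N')=\supp N\cup\supp N'$,
first for submodules of finite length and then in general.
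It also implies that there is a smallest submodule $N_{\hat p}$ having $\hat p$ in its support.
Define $\hat q\le\hat p$ to mean $\hat q\in\supp N_{\hat p}$.
This is a partial order, because $d(q)<d(p)$ whenever $\hat q\le\hat p$ and $q\ne p$.
Every $N$ is the sum of the $N_{\hat p}$ with $\hat p\in\supp N$.
Hence $\supp$ is an isomorphism onto the lattice of order ideals.

\emph{The order is that of $P_{\lambda,\mu}$.}
Clearly $p<p^+$.
Since $\cD^k\cap\cD^{(b)}\cap\cM$ is a submodule, $\hat q\le\hat p$ implies $q\preceq p$.
This accounts for the two inequalities and for~(E2).

If $\alpha=0$, then $K:=\{T:T(1)=0\}$ is a submodule complementary to $\cD^0$.
If $\beta=0$, use $T^*(1)$ instead.
Intersecting with $\cD^+$ when $\alpha=\beta$, we obtain~(E3).

If $\alpha=\beta=0$, then $T\mapsto T(1)$ is a non-zero map from
$\cD^-\cap\cD^{(1)}\cong\Sigma_{0,1}=R^{2\ell}$ to the irreducible module $\cF_1$.
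So the support of $K\cap\cD^-$ consists of all labels of $\cD^-$ except $(0,1)^+$.
Together with Proposition~\ref{higher}(iv), this gives~(E4).

Proposition~\ref{generate} shows that all of the other asserted relations hold
between points which share no corner.

It remains to examine the corner $\{(c,0),(c,1),(c+1,0)\}$.
Unless $c=e$ and $\alpha\ne\beta$, Lemma~\ref{corner}(i) shows that the labels of $(c,0)$
lie below none of the labels of the other two points.
In the excepted case, $(e,0)<(e,1)$ by link~(c).
The points $(e,0)$ and $(e+1,0)$ are not reducible,
and they are incomparable by Lemma~\ref{corner}(ii).

If $c\ne s-1$, then $(c+1,0)$ is not reducible and is not linked to $(c,1)$.
So no label of $(c,1)$ lies below it.
If $c=s-1$, Proposition~\ref{links} gives $(s-1,1)<(s,0)$ and $(s-1,1)^+<(s,0)^+$.
Lemma~\ref{corner}(iii) shows that $(s-1,1)^+$ does not lie below $(s,0)$.
This is~(E1), and it completes the proof of~(i) and of the first sentence of~(ii).

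\emph{Submodules which are not stable under conjugation.}
Let $N'$ be one, let $N^\pm$ be its projections to $\cD^\pm$,
and put $N_0^\pm:=N'\cap\cD^\pm$.
Then $N'$ is the inverse image in $N^+\oplus N^-$ of the graph of an equivalence
\[
N^+/N_0^+\cong N^-/N_0^-\ne0 .
\]
The composition factors of this module are common to $\cD^+$ and $\cD^-$,
so they are labelled by twins.

Suppose that the module is not simple.
Then $\ell=1$, one side has the labels $(e,1)<(e,1)^+$,
and the other has the labels $(e+1,1)^+$ and $(e,0)$.
The first side is indecomposable, so we must have $(e,0)<(e+1,1)^+$.
But then $(e+1,1)$ lies between these two labels and would occur as well, a contradiction.
So the module is simple, and Schur's lemma gives the description in~(ii).
Conversely, the spaces described there are clearly submodules.
\qed

\subsection{Proof of Corollary~\ref{uniserial}}

The labels with a given value of $b$ form a chain in $P_{\lambda,\mu}$,
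since none of (E1)--(E4) removes a relation between two of them.
Twins have different values of $b$, so every submodule between $\cD^{(b-1)}$ and $\cD^{(b)}$
is stable under conjugation when $\alpha=\beta$.
This proves~(i).

For~(ii), link~(a) forces $\kappa\le3$ and link~(b) forces $\kappa\ge1$.
Conversely, for such $\kappa$ the function $\kappa c+r$ is a convex combination of $k$ and $b$.
So its sublevel sets give order ideals.
\qed

\section{Invariant subspaces and equivalences}\label{Appl}

\subsection{Proof of Theorem~\ref{C}}

A formal change of Darboux coordinates fixing the origin is the product of a
conformally symplectic linear map and the exponential of a formal series in $\dg_+$.
On each weight space of $\cD$, the linear map acts as a multiple of an element of the
complex group $Sp(E)$.
So both factors preserve the completion of any submodule $N$.
Hence the condition defining $N(M)$ need only be checked in one chart at each point.
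The space $N(M)$ is closed, and it is invariant under $G$ and $\cK(M)$.
Integrating along flows, we see that a closed subspace between
$\cK_c(M)\cdot N(M)$ and $N(M)$ is $G$-invariant.

Conversely, let $\cN$ be closed and $G$-invariant, and hence $\cK_c(M)$-invariant.
Let $N$ be the span of the homogeneous components of the Taylor series of its elements at one point.
This is a submodule.
Since $G$ is transitive, it does not depend on the point or the chart.
So $\cN\subseteq N(M)$.

Let $\phi$ be a continuous functional vanishing on $\cN$.
Let $U$ be a Darboux chart stable under the contractions
$\delta_\epsilon(x,y,z):=(\epsilon x,\epsilon y,\epsilon^2z)$, $0<\epsilon\le1$,
and take $f,g\in C_c^\infty(U)$.
Then $\psi:=\phi\circ\cL_f$ is a distribution with compact support in $U$ which vanishes on $\cN$.
Near this support, $\delta_\epsilon$ agrees with an element of $G$.
So $\psi(\delta_\epsilon^*T)=0$ for $T\in\cN$.
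Expanding as $\epsilon\to0$, we find that $\psi$ vanishes on $N$.

Now let $T\in N(M)$, and regard $T_1:=\cL_gT$ as a compactly supported element of $N(\bR^m)$.
Let $h^*T_1$ be its left translate by an element $h$ of the Heisenberg group.
For any polynomial $Q$, the operator $\int Q(h)\,h^*T_1\,dh$ has polynomial coefficients
and lies in $N(\bR^m)$.
So it lies in $N$, and $\psi$ kills it.
Thus all moments of the compactly supported continuous function $h\mapsto\psi(h^*T_1)$ vanish,
and so this function is zero.
Evaluating at the identity gives $\phi(\cL_f\cL_gT)=0$.

The brackets $[X_f,X_g]$ with $f,g\in C_c^\infty(U)$ span all contact vector fields
supported compactly in $U$.
Indeed, taking for $f$ cut-offs of $1$, $x_i$ and $y_i$,
we obtain as Hamiltonians all partial derivatives of elements of $C_c^\infty(U)$.
Modulo these, taking for $f$ a cut-off of $z$ gives $-(\ell+2)g$.
By a partition of unity, $\phi$ vanishes on $\cK_c(M)\cdot N(M)$.
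The Hahn--Banach theorem now gives the first statement.

Assume that $s$ is not a positive integer.
Suppose first that each $\gr_pN$ is $0$ or $\Sigma_p$.
We show by induction on $N$ that $\cK_c(M)\cdot N(M)$ is dense in $N(M)$.
Choose $p\in\supp N$ with $d(p)$ maximal, and let $N'$ be the kernel of $N\to\Sigma_p$.
It is an iterated extension of tensor modules, so it is injective over $\dg_-$.
Hence $N\to\Sigma_p$ has a section given by a left-invariant differential operator.
Patching these local sections with a partition of unity gives a continuous right inverse of
the symbol map $N(M)\to\Sigma_p(M)$, whose kernel is $N'(M)$.

By induction, a continuous $\cK_c(M)$-invariant functional on $N(M)$ vanishes on $N'(M)$.
So it descends to an invariant distribution on $\Sigma_p(M)$.
Locally this is a constant section of $\Sigma_p^\vee$ killed by $\dg_0$.
It vanishes unless $p=(e,0)$, which is excluded because $e\notin\bN$.
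This proves density.
The same induction shows that $N$ is recovered from the Taylor series of the elements of $N(M)$.

The only other possibility is that $s=0$ and $\supp N$ contains $(0,0)$ but not $(0,0)^+$.
By Theorem~\ref{B}, no label of $N$ then lies above $(0,0)$.
So $N=N'\oplus\bC$, with $N'$ as in the previous case, and $N(M)=N'(M)\oplus\bC$.
The closed subspaces between the two bounds are $N'(M)$ and $N(M)$.
\qed

\subsection{Proof of Theorem~\ref{D}}

Conjugation gives one implication.
For the other, suppose that the two modules are equivalent.
Their lowest weights are $2s-2k$ and $2\tilde s-2k$, so $s=\tilde s$.
It remains to show that $\alpha\beta=\tilde\alpha\tilde\beta$.

Taking adjoints gives an equivalence $\Psi$ between the two module structures on $\cJ/I$,
where $I$ is generated by the $L^p$ with $k(p)>k$.
The $\dg_-$-invariants of $\cJ/I$ are the $L^p$ with $k(p)\le k$,
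and they are pairwise inequivalent under $\dg_0$.
So $\Psi$ acts on each of them by a non-zero scalar $\psi_p$.

The operators $\cL_{u^3}$ are the same in both modules.
Hence $\psi_{1,0}=\psi_{0,3}$, by~\eqref{basic}.
The vectors $\omega\xi_u^2$ span the component of type $S^2$ in $\bar EL^{0,3}$.
By~\eqref{cubic} they are obtained from $L^{0,3}$ by applying the $\cL_{u^3}$,
so $\Psi$ multiplies them by $\psi_{0,3}$.
By~\eqref{basic} and~\eqref{proj}, the component of type $S^2$ of the $\cL_{zu}\xi_v^3$
consists of vectors $C\omega\xi_u^2+C't\xi_u^2$.
Here $C'\ne0$, and $C$ and $C'$ depend only on $s$ and $\ell$.
Therefore $\psi_{1,2}=\psi_{0,3}$ as well.

Finally, put $\alpha_1:=\alpha+\oh$ and $\beta_1:=\beta+\oh$.
From $X_{zu}t=\bar ut$ and $X_{zu^2}t=u'u''t-\tfrac14\omega\xi_u^2$ we obtain
\[
\cL_{zu}t=(\alpha_1u'+\beta_1u'')\,t,\qquad
\cL_{zu^2}t=(\alpha_1u'^2+\beta_1u''^2)\,t-\oh t\xi_u^2-\tfrac14\omega\xi_u^2 .
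\]
The calculation in~\eqref{one} now gives
\[
\bigl(\cL_{zu}^2-(\tfrac32-e)\cL_{zu^2}\bigr)t
=(\oh-\alpha\beta)\,t\xi_u^2+\tfrac14(\tfrac32-e)\,\omega\xi_u^2 .
\]
Since $k\ge3$, the vectors $t\xi_u^2$ and $\omega\xi_u^2$ are independent modulo $I$.
The map $\Psi$ multiplies them and $t$ by the same scalar.
Hence $\alpha\beta=\tilde\alpha\tilde\beta$.
As $\alpha+\beta=\tilde\alpha+\tilde\beta$, the pairs $\{\alpha,\beta\}$ and
$\{\tilde\alpha,\tilde\beta\}$ coincide.
\qed

\end{document}
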